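# Finite-mission limits on the residuals of vacuum-template subtraction for LISA massive black hole binaries in gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the residual that gas-induced dephasing leaves in LISA data when massive black hole (MBH) binaries are subtracted with vacuum templates, counting only radiation received during the mission. The current estimate of its signal-to-noise ratio (SNR) is $3.2^{+5.4}_{-1.9}\sqrt{f_{\rm Edd}}$ for 20 mergers per year, where $f_{\rm Edd}$ is the Eddington ratio. We show that the SNR is instead linear in $f_{\rm Edd}$ for small dephasing. For the central population behind that estimate, the median SNR summed in quadrature is at most $0.32f_{\rm Edd}$. At $f_{\rm Edd}=1$ the same bound rises to 3.5 if radiation emitted before the mission is counted. Including all binaries that merge after the mission, the rms best-match SNR is at most $0.92f_{\rm Edd}$. With the same subtraction scheme as the current estimate, the rms bias on any parameter of another source is at most $0.017f_{\rm Edd}$ standard deviations, and at most $0.091f_{\rm Edd}$ for an arbitrary mass function. Within this model, the residuals are unlikely to bias the inference of other signals.

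## I. Introduction

The signals observed by LISA overlap and will be modelled together in a global fit [1]. An error in one template then remains in the data from which every other source is measured [2,3]. Environmental effects (EEs) are one source of such errors. In particular, a circumbinary disc shifts the gravitational wave (GW) phase of an MBH binary at $-4$ post-Newtonian order [4–7].

Zwick [8] proposed that these shifts accumulate into a significant residual when the MBH population is subtracted with vacuum templates. Monte Carlo realisations gave

$$
{\rm SNR}=3.2^{+5.4}_{-1.9}\sqrt{f_{\rm Edd}\,\dot n/(20\,{\rm yr}^{-1})},\tag{1}
$$

with $\dot n$ the merger rate, and the residual was judged likely to bias other signals. The calculation was done in the frequency domain. It left out binaries that merge after the mission and deferred a time-domain treatment, which it expected to lower the SNR by at most a factor of two.

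Finite observing windows are standard in studies of single sources [4,6], and the residual of a negative-order dephasing is known to peak near the lowest observed frequency [9]. Copparoni and Barausse [10] recently found that realistic MBH catalogues remain compatible with vacuum. Their analysis concerns the parameters of the embedded binaries themselves. To our knowledge, Eq. (1) remains the only estimate of the summed residual.

In this work we treat the finite-mission problem analytically. We find that Eq. (1) is about an order of magnitude too high at $f_{\rm Edd}=1$, and we identify the origin of its square-root scaling. We then include the non-merging binaries and bound the bias on other sources directly. The last step builds on the observation that overlapping chirps act as weak confusion noise [11,12]. Stable laws, which we use to bound the percentiles, have also been applied to nanohertz backgrounds [13].

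Section II sets out the model. Section III derives the residual, its statistics and its effect on other signals. Section IV discusses the scope of the results.

## II. Methods

### A. Binary population and gas torques

We adopt the central population of Ref. [8]. Mergers form a Poisson process with uniform coalescence phases $\phi_c$. Unless stated otherwise, $\dot n=20\,{\rm yr}^{-1}$ and the mission covers $0\le t\le T=4$ yr.

The primary mass $M_1$, redshift $z$ and mass ratio $q$ are independent and lognormal. Their medians are $M_c=2.8\times10^5M_\odot$, 2.8 and 0.9, and their widths are 0.32, 0.26 and 0.7 dex. The mass ratio is truncated to $[0.01,1]$. We use a flat cosmology with $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.3$.

Gas adds a linear term to the chirp of the observed GW frequency:

$$
\dot f=kf^{11/3}+\gamma f,\qquad \gamma=A\,\frac{1+q}{q}\,\frac{f_{\rm Edd}}{(1+z)\,t_S}.\tag{2}
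$$

Here $k$ is the vacuum coefficient, $A=3$, and $t_S=\eta\sigma_Tc/(4\pi Gm_p)=1.42\times10^{15}$ s for radiative efficiency $\eta=0.1$. This is Eqs. (10)–(12) of Ref. [8]. The dephasing printed in its Eq. (17) is smaller by a factor $\pi/\eta$, so our upper bounds cover that normalisation too.

Every source has $\gamma T<3\times10^{-5}f_{\rm Edd}$, and we drop relative corrections of this order. We do not assume that the dephasing is small.

### B. Waveforms, template subtraction and noise

We use Newtonian chirps in the stationary phase approximation (SPA) [14], normalised as in Ref. [8], and set $G=c=1$. Let $\mathcal M$ be the redshifted chirp mass, $D$ the luminosity distance and $\tau=t_c-t$ the time to coalescence. The vacuum phase is $\phi_c-\frac{16\pi}{5}f\tau$. The frequency and Fourier amplitude are

$$
f=\frac1\pi\Big(\frac{5}{256\tau}\Big)^{3/8}\mathcal M^{-5/8},\qquad
a^2=\frac{5\,\mathcal M^{5/3}f^{-7/3}}{24\pi^{4/3}D^2}=\frac{25}{6144\,\pi^4D^2\,\tau f^5}.\tag{3}
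$$

We write $f_T$ for the frequency at $\tau=T$.

As usual in the SPA, each chirp is whitened by the noise spectrum $S_n$ at its instantaneous frequency [15]. The inner product $(\cdot|\cdot)$ is then the time integral over $[0,T]$, and a whitened chirp has squared Fourier modulus $2a^2/S_n$. A phase error $\delta\Phi$ leaves a residual with SNR $\rho$ given by

$$
\rho^2=4\int\frac{a^2\,|e^{i\delta\Phi}-1|^2}{S_n}\,df,\tag{4}
$$

where the integral covers only the frequencies swept during the mission. The accompanying amplitude error is smaller by the inverse number of cycles and is dropped with the other SPA corrections.

Discarding positive terms in the LISA curve of Ref. [16] gives $S_n\ge s_0+s_4f^{-4}+s_6f^{-6}$. In SI units, $s_0=1.2\times10^{-40}$, $s_4=1.424\times10^{-50}$ and $s_6=1.971\times10^{-57}$. Minimising over pairs of these terms gives $S_n\ge S_pf^{-p}$ at all frequencies, with

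$$
S_2=2.61\times10^{-45},\qquad S_3=7.57\times10^{-48},\qquad S_5=1.059\times10^{-53}.\tag{5}
$$

For each source, we define the *vacuum counterpart* as the vacuum binary with the same masses and distance that agrees with it in frequency and phase at the last observed instant. The symbols $t_c$, $\tau$ and $f$ refer to the counterpart, and $\tau_*=\max(t_c-T,0)$.

For merging sources, subtracting the counterpart is the "simple" method behind Eq. (1). A best-match fit can only leave a smaller residual.

To find the dephasing, allow a secular time dependence $\gamma(\tau)$. The variable $u=f^{-8/3}$ obeys $du/d\tau=\frac83(k+\gamma u)$, so

$$
\frac{\delta f}{f}=-\frac1\tau\int_{\tau_*}^{\tau}\gamma(\tau')\,\tau'\,d\tau'.
$$

Integrating $-2\pi\,\delta f$ from $\tau_*$ to $\tau$ and exchanging the integrals gives

$$
\delta\Phi=\int_0^{\tau-\tau_*}\gamma(\tau-s)\,g(\tau,s)\,ds,\qquad
g=\frac{16\pi}{3}f\tau\,(y^{5/8}-y),\qquad y=1-\frac s\tau .\tag{6}
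$$

We set $g=0$ for $s>\tau$. With $y=e^{-2\ell}$, the inequality $\sinh(3\ell/8)\le\frac38\sinh\ell$ implies

$$
0\le g\le2\pi fs\,y^{5/16}.\tag{7}
$$

For constant $\gamma$, Eq. (6) becomes

$$
\delta\Phi=\pi\gamma\Big[\tfrac{8}{13}f\tau^2+\tfrac83f\tau_*^2-\tfrac{128}{39}f(\tau_*)\,\tau_*^2\Big].\tag{8}
$$

At $\tau_*=0$ this is the usual $f^{-13/3}$ dephasing.

## III. Results

### A. The residual of a merging binary

Insert Eqs. (3) and (8) into Eq. (4), and use $|e^{ix}-1|\le|x|$ and $|df|=3f\,d\tau/(8\tau)$. This gives

$$
\rho^2\le\kappa^2\int_0^{t_c}\frac{\tau^2\,d\tau}{f^2S_n(f)},\qquad \kappa\equiv\frac{5\gamma}{104\pi D}.\tag{9}
$$

Equality holds for small dephasing, so the SNR is then linear in $f_{\rm Edd}$. Since $g\ge0$, the inequality also holds for every secular torque history with $|\gamma(\tau)|\le\gamma$.

The residual is a chirp of amplitude $\kappa\tau/f$, in which the chirp mass does not appear explicitly. It cancels for the same reason that inspirals are standard sirens [17]. Using $S_2$ therefore gives a ceiling valid for all masses:

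$$
\rho\le\frac{\kappa T^{3/2}}{\sqrt{3S_2}}\le10.1\,f_{\rm Edd}\,\frac{1+q}{2q}\,\frac{\rm Gpc}{(1+z)D}.\tag{10}
$$

For example, no equal-mass merger at $z\ge1$ leaves more than $0.8f_{\rm Edd}$.

A merging binary sweeps the frequency $f$ during the mission with probability $(1-\tau/T)_+$. The mean one-sided residual spectrum is thus

$$
S_{\rm res}(f)=\frac{4\dot n}{3f^3}\,\big\langle\kappa^2\tau^3(1-\tau/T)_+\big\rangle ,\tag{11}
$$

where $\tau=\tau(f)$ and the brackets average over the population. With $\Omega_{\rm res}=4\pi^2f^3S_{\rm res}/(3H_0^2)$, it obeys the sum rule

$$
\int\Omega_{\rm res}\,d\ln f=\frac{\pi^2\dot nT^3\langle\kappa^2\rangle}{18H_0^2}.\tag{12}
$$

Changing the masses only redistributes this energy in frequency. Equations (11) and (12) become upper bounds when the dephasing is large.

For comparison, extend Eq. (4) to all frequencies and take the low-frequency noise $s_6f^{-6}$. Changing the integration variable to $\delta\Phi$ gives

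$$
\rho_\infty^2=J\,\frac{\kappa^2T^3f_T^4}{s_6}\,\delta\Phi_T^{-12/13},\qquad
J=\frac{16}{13}\int_0^\infty\frac{1-\cos x}{x^{27/13}}\,dx=1.882,\tag{13}
$$

where $\delta\Phi_T=\frac{8\pi}{13}\gamma f_TT^2$. Hence $\rho_\infty\propto f_{\rm Edd}^{7/13}$, close to the square root in Eq. (1). This exponent reflects saturation of the dephasing, since a sum in quadrature preserves linearity.

The integral in Eq. (13) is dominated by $\delta\Phi\sim1$. An equal-mass binary with the median mass and redshift, at $f_{\rm Edd}=1$, reaches that point about 300 yr before merger. It emits only $0.35\,\delta\Phi_T^{12/13}\approx5\times10^{-4}$ of $\rho_\infty^2$ in its last four years.

### B. Statistics of the population residual

**Population averages.** Define $\kappa_0=5Af_{\rm Edd}H_0/(104\pi t_S)=7.326\times10^{-35}f_{\rm Edd}\,{\rm s}^{-2}$. Let $f_0=5.454\times10^{-5}$ Hz be the value of $f_T$ at $\mathcal M=M_c$.

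Write $D=(1+z)\chi/H_0$, where $\chi=\int_0^z dz/E$ and $E^2=1+0.9z+0.9z^2+0.3z^3$. Put $P=1+z/2+z^2/4$, so that $(z/\sqrt P)'=(1+z/4)P^{-3/2}$. Each coefficient of $E^2(1+z/4)^2$ is at most the corresponding coefficient of $P^3$. Hence $\chi\ge z/\sqrt P$, and

$$
\frac{\kappa^2f_T^j}{\kappa_0^2f_0^j}\le\Big(\frac{M_1}{M_c}\Big)^{-5j/8}\,\frac{(1+q)^{2+j/8}}{q^{2+3j/8}}\;F_{4+5j/8}(z),\qquad F_n\equiv\frac{P}{z^2(1+z)^n}.\tag{14}
$$

The second derivative of $\ln F_n$ with respect to $\ln z$ is $z(\frac12+z+\frac{z^2}8)/P^2-nz/(1+z)^2$. It is negative for $n\ge4$, because

$$
4P^2-(1+z)^2\big(\tfrac12+z+\tfrac{z^2}{8}\big)=\tfrac72+2z+\tfrac{z^2}{8}(3-2z+z^2)>0 .
$$

Thus $F_n$ lies below its tangent power laws:

$$
F_n(z)\le F_n(z_0)\Big(\frac z{z_0}\Big)^{-m},\qquad
m=\begin{cases}21/13+2n/5,& z_0=2/3,\\ 1+2n/3,& z_0=2.\end{cases}\tag{15}
$$

We also use $(1+q)^\nu\le1+\max(\nu,2^\nu-1)\,q$ on $[0,1]$.

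All averages now reduce to lognormal moments, $\langle x^{-\nu}\rangle=x_c^{-\nu}e^{\nu^2\sigma_x^2/2}$, with natural-log widths $\sigma_M=0.737$, $\sigma_z=0.599$ and $\sigma_q=1.612$. Truncation multiplies the moments of $q$ by

$$
\frac{\mathcal N(2.792-\nu\sigma_q)-\mathcal N(-0.065-\nu\sigma_q)}{0.5234},
$$

where $\mathcal N$ is the normal distribution function. Taking $z_0=2/3$ gives the bounds $\langle\kappa^2f_T^j\rangle\le\Pi_j\kappa_0^2f_0^j$ in Table I.

*Table I. Upper bounds on the averages of the three factors in Eq. (14).*

| $j$ | mass | mass ratio | redshift | $\Pi_j$ |
|---|---|---|---|---|
| 0 | 1 | 161 | 0.0267 | 4.3 |
| 2 | 1.529 | 2601 | 0.01277 | 50.8 |
| 3 | 2.597 | 11550 | 0.00914 | 275 |

Equation (12) is therefore at most $3.2\times10^{-15}f_{\rm Edd}^2$ for any mass function.

**Percentiles.** We first consider the merging binaries alone, as in Eq. (1), and their quadrature sum $X=\sum_i\rho_i^2$. Equation (9) with $p=5$ gives

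$$
\rho^2\le\frac{8}{15}\,\frac{\kappa^2T^3f_T^3}{S_5}\Big(\frac{t_c}{T}\Big)^{15/8}.\tag{16}
$$

Explicitly, Eq. (16) and, at $f_{\rm Edd}=1$, Eq. (13) read

$$
\rho\le9.40\times10^{-3}f_{\rm Edd}\Big(\frac{t_cM_c}{TM_1}\Big)^{15/16}\frac{(1+q)^{19/16}}{q^{25/16}}\,F_{47/8}^{1/2},
$$

$$
\rho_\infty\le0.1291\Big(\frac{M_c}{M_1}\Big)^{25/26}\frac{(1+q)^{19/26}}{q^{29/26}}\,F_5^{1/2}.
$$

Apply Eq. (15) with $z_0=2$. Each bound then has the form $Ye^{\sigma Z}$, where $Y$ depends only on $q$ and $t_c$. The independent standard normal variable $Z$ collects the scatter in mass and redshift. If $\nu$ is the exponent of the mass, then $\sigma^2=\nu^2\sigma_M^2+m^2\sigma_z^2/4$.

For fixed $Y$ and any $x>0$,

$$
x\Pr(Ye^{\sigma Z}>x)\le Y\mu(\sigma),\qquad \mu(\sigma)=\max_w\,e^{\sigma w}[1-\mathcal N(w)] .
$$

The expected number of sources with $\rho>x$ is therefore at most $K/x$, where $K=\dot nT\langle Y\rangle\mu(\sigma)$. Table II lists the factors.

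*Table II. Factors entering $K$ at $f_{\rm Edd}=1$. The redshift factor is $F_n(2)^{1/2}\,1.4^{-m/2}$. The maxima defining $\mu$ lie at $w=1.125$ and $0.94$.*

| | $t_c$ average | $q$ average | redshift | $\sigma$ | $\mu$ | $K$ |
|---|---|---|---|---|---|---|
| mission window | 16/31 | 35.6 | 0.01503 | 1.626 | 0.812 | 0.17 |
| all frequencies | 1 | 9.61 | 0.0268 | 1.478 | 0.697 | 1.86 |

Order the sources by decreasing $\rho$. By the mapping theorem for Poisson processes [18], they can be realised with $\rho_i\le K/\Gamma_i$, where $\Gamma_i$ are the arrival times of a unit-rate process. The sum $\sum_iK^2/\Gamma_i^2$ has Laplace transform

$$
\exp\Big[-K\int_0^\infty\frac{1-e^{-\lambda x^2}}{x^2}\,dx\Big]=e^{-K\sqrt{\pi\lambda}} .
$$

This is the Lévy law, the distribution of $\pi K^2/(2Z^2)$. Consequently

$$
\Pr(\sqrt X>x)\le{\rm erf}\Big(\frac{\sqrt\pi K}{2x}\Big).\tag{17}
$$

The 16th, 50th and 84th percentiles are at most $0.893K$, $1.86K$ and $6.21K$. Our main result is thus

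$$
\boxed{\;{\rm median}\,\sqrt X\le0.32\,f_{\rm Edd}\,\frac{\dot n}{20\,{\rm yr}^{-1}}\Big(\frac{T}{4\,{\rm yr}}\Big)^{31/16}\;}\tag{18}
$$

for any secular torque history bounded by Eq. (2).

*Table III. Percentiles of the residual SNR at $f_{\rm Edd}=1$.*

| | 16th | 50th | 84th |
|---|---|---|---|
| Monte Carlo of Ref. [8] | 1.3 | 3.2 | 8.6 |
| our bound, all frequencies | 1.7 | 3.5 | 12 |
| **our bound, mission window** | **0.16** | **0.32** | **1.1** |

The second row of Table III checks both our normalisation and the bounding method. Without the mission window we come close to the published values, even though those are also marginalised over hyper-parameters. Imposing the window lowers every percentile bound by a factor of eleven.

**Binaries that merge after the mission.** Other binaries do radiate during the mission at the low frequencies that we have removed. Their residual is small because the template is fitted to the observed stretch of signal and need not agree at merger. In a steady state, the number of such binaries per unit $\tau_*$ is $\dot n/(1+\frac83\gamma\tau_*)\le\dot n$. We now take $\gamma$ constant.

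The derivatives of the vacuum phase with respect to $\phi_c$, $t_c$ and $\ln\mathcal M$ are proportional to $1$, $f$ and $f\tau$. Shifting these parameters, and absorbing the amplitude change in $D$, turns Eq. (8) into

$$
\delta\Phi=\frac{8\pi}{13}\,\gamma f\,(\tau-\tau_*)\Big(\tau-\tau_*-\frac{7T}{15}\Big).\tag{19}
$$

This requires $\delta\ln\mathcal M\sim\gamma\tau_*$, so we use it only for $\tau_*<(T/\gamma)^{1/2}$. Beyond that we keep the counterpart, for which Eq. (7) gives $|\delta\Phi|\le\pi\gamma f(\tau-\tau_*)^2$. Those distant binaries add a relative correction of order $(\gamma T)^{17/16}$ to the result below.

With $x=(\tau-\tau_*)/T$ and $v=\tau_*/T$, the steps that led to Eq. (16) give

$$
\rho^2\le\frac{\kappa^2T^3f_T^3}{S_5}\int_0^1\frac{x^2(x-7/15)^2}{(x+v)^{25/8}}\,dx .
$$

Integrating the last factor over $v>0$ gives

$$
\frac8{17}\int_0^1x^{-1/8}\Big(x-\frac7{15}\Big)^2dx=\frac{4096}{87975}=0.0466 .
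$$

For merging binaries, averaging Eq. (16) over $t_c$ gives the corresponding coefficient $64/345=0.1855$.

Each residual changes sign under $\phi_c\to\phi_c+\pi$, so cross terms vanish in the mean. The best-match residual of all binaries therefore satisfies

$$
\langle{\rm SNR}^2\rangle\le(0.1855+0.0466)\,\dot nT^4\,\frac{\langle\kappa^2f_T^3\rangle}{S_5},
$$

which by Table I is

$$
\boxed{\;\langle{\rm SNR}^2\rangle^{1/2}\le0.92\,f_{\rm Edd}\sqrt{\frac{\dot n}{20\,{\rm yr}^{-1}}}\Big(\frac{T}{4\,{\rm yr}}\Big)^{23/16}\;}\tag{20}
$$

The merging binaries alone give $\langle X\rangle\le0.68f_{\rm Edd}^2$.

The bound is dominated by the most unequal masses. Restricting to $q\ge0.1$ keeps 84% of the binaries. It replaces 2.792 by 1.363 in the truncation factor, and 11550 by 171 in Table I. These binaries contribute an rms SNR of at most $0.12f_{\rm Edd}$.

### C. Bias on other sources and distinguishability

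Consider any parameter $\theta$ of another source, independent of the subtracted population. In the linear-signal approximation [2,3], a residual $r$ shifts it by $b$ standard deviations, where

$$
b=(r|e),\qquad e=\frac{(\mathcal F^{-1})^{\theta j}\,\partial_jh}{\sigma_\theta}.
$$

Here $h$ is that source's waveform, $\mathcal F$ is its Fisher matrix, and $e$ has unit norm. The Cauchy–Schwarz inequality gives $|b|\le{\rm SNR}$, but equality requires the residual to be aligned with $e$. Random merger times make this very unlikely.

We bound $\langle b^2\rangle$ when every binary, merging or not, is subtracted with its counterpart. Define $\Theta(\tau,s)=\gamma\int_0^sg(\tau,s')\,ds'$. Equation (6) gives $\delta\Phi=\Theta(\tau,T-t)$ for all $t_c$. Without linearising in the dephasing,

$$
e^{i\delta\Phi}-1=\int_0^Tds\;\mathbf 1[t\le T-s]\;i\gamma\,g(\tau,s)\,e^{i\Theta(\tau,s)} .
$$

One binary therefore contributes

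$$
b(t_c)=\int_0^Tds\int dt\;R_s(t_c-t)\,e_s(t).
$$

Here $R_s$ is the whitened vacuum chirp with envelope $i\gamma ge^{i\Theta}$, whose shape does not depend on $t_c$. The function $e_s$ is the whitened $e$ cut off at $T-s$, so its norm is at most one.

The inner integral is a convolution. By Parseval's theorem, its $L^2$ norm in $t_c$ is at most $\sup_f|\tilde R_s|=\sup_\tau\sqrt2\,\gamma ag/\sqrt{S_n}$. Cross terms between binaries again average to zero. Minkowski's inequality in $s$ then gives

$$
\langle b^2\rangle\le2\dot n\,\Big\langle\Big[\int_0^Tds\;\sup_{\tau>s}\frac{\gamma ag}{\sqrt{S_n}}\Big]^2\Big\rangle .\tag{21}
$$

Take $S_n\ge S_pf^{-p}$ with $p=3$ or $5$, and set $\omega=3(p-3)/16$. Equations (3) and (7), with $\tau=s/(1-y)$, give

$$
\frac{\gamma ag}{\sqrt{S_n}}\le\frac{13\,\kappa f_T^{(p-3)/2}}{\sqrt{24S_p}}\;s^{1/2}\Big(\frac sT\Big)^{-\omega}y^{5/16}(1-y)^{1/2+\omega}.
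$$

The maximum over $y$ lies at $5/13$ for $p=3$ and at $5/19$ for $p=5$. Integrating over $s$ yields

$$
\langle b^2\rangle\le B_p\,\dot nT^3\,\frac{\langle\kappa^2f_T^{p-3}\rangle}{S_p},\qquad B_3=2.12,\quad B_5=2.84 .\tag{22}
$$

For $p=3$ the masses drop out. Using Table I,

$$
\boxed{\;\langle b^2\rangle^{1/2}\le f_{\rm Edd}\sqrt{\frac{\dot n}{20\,{\rm yr}^{-1}}}\times
\begin{cases}0.017,&\text{central population},\\ 0.091,&\text{any mass function}.\end{cases}\;}\tag{23}
$$

The second line keeps the distributions of $q$ and $z$. Both lines hold for every $e$, whether it describes a Galactic binary, an extreme-mass-ratio inspiral or a burst.

If the MBH parameters are fitted jointly with all others, a weaker but collective bound applies. The shift in the other sources is the projection of $r$ on directions orthogonal to the MBH tangent space (see, e.g., Ref. [19]). Hence $\Delta\theta^{\rm T}\tilde{\mathcal F}\Delta\theta$ is at most the squared best-match SNR, where $\tilde{\mathcal F}$ is their marginalised Fisher matrix. By Eq. (20), this quantity averages less than $0.85f_{\rm Edd}^2$ for all their parameters together.

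Equation (22) also controls the interference term $I={\rm SNR}^2-X$ among merging binaries. The sign symmetry gives $\langle I\rangle=0$ and $\langle I^2\rangle=2\langle\sum_{i\ne j}(r_i|r_j)^2\rangle$. Conditional on source $j$, the other sources still form the same Poisson process. We may therefore take $e=r_j/\rho_j$, which gives

$$
\langle I^2\rangle\le2\,(2.8\times10^{-4})(0.68)\,f_{\rm Edd}^4<(0.02f_{\rm Edd}^2)^2 .
$$

At $f_{\rm Edd}=1$, Chebyshev's inequality gives $\Pr(I>0.08)<0.06$, and Eq. (17) gives $\Pr(X>0.14)<0.44$. Interference thus cannot raise the median SNR above 0.47.

Finally, consider a stochastic search for the spectrum in Eq. (11). Since $x^{9/4}(1-x)\le0.135$ on $[0,1]$,

$$
\frac{S_{\rm res}}{S_n}\le0.18\,\dot nT^3\,\frac{\langle\kappa^2f_T^2\rangle}{S_5}\le1.8\times10^{-5}f_{\rm Edd}^2 .
$$

We also have $2T\int(S_{\rm res}/S_n)\,df\le0.68f_{\rm Edd}^2$. The standard stochastic statistic $[T\int(S_{\rm res}/S_n)^2df]^{1/2}$ is then at most $2.5\times10^{-3}f_{\rm Edd}^2$. Such a search cannot detect the residual even if the noise is known exactly.

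## IV. Discussion and conclusions

The residual of a gas-embedded binary is set by the dephasing accumulated while LISA observes it. Imposing this condition replaces the square-root law of Eq. (1) by a linear one. For the merging population, the median quadrature SNR falls below the published value by a factor of at least 10 at $f_{\rm Edd}=1$, and at least 30 at $f_{\rm Edd}=0.1$. Table III indicates that the published value is dominated by radiation that passes the detector before the mission begins.

The population numbers given here are upper bounds, and we have not derived matching lower bounds. They refer to the central hyper-parameters of Ref. [8] and are not marginalised over its ranges. Equations (9), (11) and (22) apply to any population, and Eqs. (14) and (15) give the dependence on other lognormal choices. Populations with more nearby or more unequal binaries yield larger bounds. So does a longer mission: for $T=10$ yr, the coefficient in Eq. (20) becomes 3.5, while the first line of Eq. (23) remains below 0.05.

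Equation (23) is established for counterpart subtraction, the method used to obtain Eq. (1). For a joint best fit we have established only the collective bound that follows it. Neither bound constrains biases in the parameters of the embedded binaries themselves, which are studied in Ref. [10]. Binaries too faint to subtract form a foreground with or without gas, and that foreground is not included here.

We have kept the circular, Newtonian, sky-averaged description of Ref. [8]. The merger and ringdown are unimportant, since for $t_c=T$ the last day supplies about $10^{-6}$ of Eq. (16). Eccentricity and torque fluctuations on the orbital timescale produce additional harmonics and need a separate analysis.

Within this description, and for accretion up to the Eddington rate, vacuum templates leave a residual with rms SNR below unity over the nominal mission. Gas terms may still matter for measuring individual light, nearby or unequal-mass binaries, but their omission is unlikely to compromise the inference of other LISA sources.

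## Data availability

No simulations or code were used. All new numerical values are evaluations of the formulas in the text.
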